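\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\newtheorem*{ques}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Lr}{L}
\DeclareMathOperator{\Rr}{R}
\DeclareMathOperator{\Jr}{J}
\DeclareMathOperator{\Hr}{H}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\val}{val}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{c}}^\infty}
\newcommand{\Ic}{\mathcal{I}}
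\newcommand{\Vc}{\mathcal{V}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\fin}{\mathrm{fin}}

\title[The range of exactness of ordinary parts]{Acyclicity for ordinary parts and the range of their exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a proper parabolic subgroup of a reductive group $G$ over a local field $F$ of residue characteristic $p$.
Hauseux showed that if $\mathrm{char}(F)=p$, then $\mathrm{Ord}_P$ is exact on admissible representations over an artinian ring in which $p$ is nilpotent.
For such $F$ we prove that all the higher derived functors of $\mathrm{Ord}_P$, computed among smooth representations, vanish on a larger category, defined over any noetherian ring.
In semisimple rank one and over a field, this category is optimal and contains every representation of finite length with a central character.
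For all $F$, $G$ and $P$, we determine the noetherian rings over which $\mathrm{Ord}_P$ is exact on admissible representations.
We also answer Hauseux's question on the adjoints of parabolic induction, and show that an admissible representation need not be acyclic for the right adjoint.
\end{abstract}

\maketitle

\section{Results}

Throughout, $F$ is a non-archimedean local field with residue characteristic $p$, $G$ is the group of $F$-points of a connected reductive $F$-group, and $P=MN$, $\bar P=M\bar N$ are opposite \emph{proper} parabolic subgroups of $G$.
The centres of $G$ and $M$ are denoted by $Z_G$ and $Z_M$.

The coefficient ring $R$ is commutative, and noetherian except in Proposition \ref{prop:question}.
Smooth $R$-representations of $G$ form a category $\Mod_G^\infty(R)$, and the admissible ones a full subcategory $\Mod_G^\adm(R)$.
A functor is \emph{exact on} $\Mod_G^\adm(R)$ if it preserves the short exact sequences whose three terms are admissible.
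Derived functors $\RR^n$ and $\Ext$ groups are always taken in the categories of all smooth representations.
Parabolic induction $\Ind_P^G$ has a left adjoint $\Lr_P^G$ (the $N$-coinvariants) and a right adjoint $\Rr_P^G$ (\cite{VigAdj}).
We study Emerton's functor of ordinary parts $\Ord_P : \Mod_G^\infty(R) \to \Mod_M^\infty(R)$ (\cite{Em1,VigAdj}).
Hauseux proved that it is exact on $\Mod_G^\adm(R)$ when $\car(F)=p$, $R$ is artinian, and $p$ is nilpotent in $R$ (\cite[Theorem 1]{Hau}).

Let $z \in Z_M$ be the value at a uniformiser of a central cocharacter of $M$ with positive weights on the Lie algebra of $N$, and let $N_0$ be a compact open subgroup of $N$ with $zN_0z^{-1} \subseteq N_0$.
For a smooth representation $\pi$, the Hecke operator $h : v \mapsto \sum_{n \in N_0/zN_0z^{-1}} nzv$ acts on $\pi^{N_0}$, and
\begin{equation*}
\Jr(\pi) \coloneqq \pi^{N_0}[h^{-1}]
\end{equation*}
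is a smooth representation of $M$ which does not depend on these choices (§~\ref{ss:hecke}).
We call $\pi$ \emph{$P$-finite} if each of its vectors is killed by a power of $p$ and $\Jr(\pi)$ is locally $Z_M$-finite, i.e.\@ $R[Z_M]v$ is finitely generated over $R$ for all $v \in \Jr(\pi)$.

\begin{theo} \label{theo:acyclic}
Suppose that $\car(F)=p$.
\begin{enumerate}
\item The class of $P$-finite representations is closed under subrepresentations, quotients, extensions, and direct sums.
It contains every $p$-power torsion representation $\pi$ such that $\pi^K$ is an artinian $R$-module for all compact open subgroups $K$ of $G$.
\item If $\pi$ is $P$-finite, then $\RR^n\Ord_P(\pi)=0$ for all $n \geq 1$.
Hence $\Ord_P$ preserves every short exact sequence of smooth representations whose first term is $P$-finite.
\item If $\pi$ is $P$-finite and $\sigma$ is a locally $Z_M$-finite smooth representation of $M$, then the natural map
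\begin{equation} \label{ext}
\Ext_M^n(\sigma,\Ord_P(\pi)) \to \Ext_G^n(\Ind_{\bar P}^G(\sigma),\pi)
\end{equation}
is bijective for all $n \geq 0$.
\end{enumerate}
\end{theo}

Under the hypotheses of \cite{Hau}, the theorem applies to admissible representations and to all their quotients, which need not be admissible.
The isomorphism \eqref{ext} was known in that setting for Yoneda extensions inside the admissible categories (\cite[Corollary 2]{Hau}).
When $\car(F)=0$ and $R$ is artinian, Hoff, Meier, and Spieß identified $\RR^n\Ord_P$ on locally admissible representations with Emerton's higher ordinary parts (\cite{HMS,Em2}).

\begin{rema}
Theorem \ref{theo:acyclic} rests on two earlier ideas.
The first is the nilpotence result \cite[Lemma 3]{Hau}, which builds on \cite{Hu}, together with the dévissage of \cite[Lemma 4]{Hau}; for artinian $R$ these already contain the essence of the case $n=1$ of (2).
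The second is the comparison of compact and parabolic induction in \cite{HMS}, of which we give a short proof valid for any $F$.
\end{rema}

One would like to have exactness on $\Mod_G^\adm(R)$ for every noetherian ring in which $p$ is nilpotent.
This fails for every $G$ and $P$, and the complete answer is as follows.

\begin{theo} \label{theo:rings}
The functor $\Ord_P$ is exact on $\Mod_G^\adm(R)$ if and only if $R \cong R' \times R''$, where $p$ is invertible in $R''$, the ring $R'$ is artinian with $p$ nilpotent, and $R'=0$ unless $\car(F)=p$.
\end{theo}

Thus exactness never holds over $\F_p[t]$, $\F_p[[t]]$, or $\Z_p$.
Sufficiency comes from \cite{Hau} and \cite{DHKM}; the new part is necessity.
Its main step is to produce, when $\car(F)=p$, a lattice in a non-ordinary principal series which has an ordinary principal series as a quotient.
The same method shows that $P$-finiteness is the right condition in rank one, and that it is automatic in finite length.

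\begin{theo} \label{theo:rankone}
Suppose that $\car(F)=p$, $R$ is a field of characteristic $p$, and $G$ has semisimple $F$-rank one.
Let $\pi$ be a locally $Z_G$-finite smooth representation of $G$.
\begin{enumerate}
\item The functor $\Ord_P$ preserves all short exact sequences of subquotients of $\pi$ if and only if $\pi$ is $P$-finite.
\item If $\pi$ has finite length, then it is $P$-finite.
\end{enumerate}
\end{theo}

The representations in (2) need not be admissible (\cite{GLS}).
Part (2) is a form of the existence of Hecke eigenvalues, proved by Barthel and Livné for $\GL_2$ (\cite[Proposition 32]{BL}), by Xu for $\mathrm{U}(2,1)$, and by Das for $\mathrm{SL}_2$ (see \cite{Das} for both).
Our argument uses the tree, and we leave the following open.

\begin{ques}
Let $\car(F)=p$ and let $R$ be a field of characteristic $p$.
Is $\Ord_P$ exact on smooth representations of finite length in arbitrary rank?
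\end{ques}

In \cite[§~1]{Hau} it is asked whether $\Lr_P^G$ and $\Rr_P^G$ are exact when $\car(F)=p$ and $p$ is nilpotent in the noetherian ring $R$.
The answer is negative, for an elementary reason which does not depend on $F$.
(The failure of exactness modulo $p$ is recorded in \cite{VigICM}, with references that concern $\car(F)=0$.)

\begin{prop} \label{prop:question}
For any $F$ and any commutative ring $R$, each of $\Lr_P^G$ and $\Rr_P^G$ is exact on $\Mod_G^\infty(R)$ if and only if $p$ is invertible in $R$.
\end{prop}

A subtler hope is that $\Rr_{\bar P}^G$ has no higher derived functors on admissible representations.
Indeed, when $\car(F)=0$ and $R$ is artinian local of residue characteristic $p$, one has $\RR^n\Rr_{\bar P}^G(\pi) \cong \RR^n\Ord_P(\pi)$ for admissible $\pi$ (\cite[§~1]{HMS}).
This is false in characteristic $p$, so the hypothesis on $\sigma$ in Theorem \ref{theo:acyclic} cannot be removed.

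\begin{prop} \label{prop:counter}
Let $\car(F)=p$, $R=\F_p$, $G=\PGL_2(F) \times \PGL_2(F)$, and $P=B \times \PGL_2(F)$ with $B$ a Borel subgroup.
There are an admissible representation $\pi$ of $G$ and a smooth representation $\sigma$ of $M$ such that \eqref{ext} is not surjective for $n=1$.
In particular $\RR^1\Rr_{\bar P}^G(\pi) \neq 0$.
\end{prop}

\section{Proofs}

The characteristic of $F$ is arbitrary unless specified.

\subsection{Localised Hecke action} \label{ss:hecke}

For a smooth representation $\pi$ of $N$, put
\begin{equation*}
\Jr^n(\pi) \coloneqq \varinjlim_{N'} \Hr^n(N',\pi),
\end{equation*}
where $N'$ runs through the compact open subgroups of $N$ and the transition maps are the corestrictions.
The $\Jr^n$ form a $\delta$-functor, commute with filtered colimits, and do not depend on $R$.
If $\pi$ is a smooth representation of $P$, conjugation makes $\Jr^n(\pi)$ a smooth representation of $M$.
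The groups $z^{-r}N_0z^r$ are cofinal, so $\Jr^n(\pi)$ is the localisation of $\Hr^n(N_0,\pi)$ at the Hecke action of $z$.
In particular $\Jr^0=\Jr$, with $z$ acting by $h$.

Let $\sigma$ be a smooth representation of $M$.
The functions in $\Ind_{\bar P}^G(\sigma)$ supported in $\bar PN$ form a $P$-subrepresentation $\Cc(N,\sigma)$.
It generates $\Ind_{\bar P}^G(\sigma)$ under $G$, because the translates of the open cell cover $\bar P \backslash G$.
Its restriction to any $N'$ is a direct sum of coinduced modules, and
\begin{equation} \label{cell}
\Jr(\Cc(N,\sigma))=\sigma, \qquad \Jr^n(\Cc(N,\sigma))=0 \quad (n \geq 1).
\end{equation}
Here $s \in \sigma$ corresponds to the class of the $N'$-invariant function $s1_{N'}$, for any $N'$.

We call a compact open subgroup $K$ of $G$ \emph{good} if $K=\bar N_KM_KN_K$, $zN_Kz^{-1} \subseteq N_K$, and $z^{-1}\bar N_Kz \subseteq \bar N_K$, where the subscript denotes intersection with $K$.
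Good subgroups form a basis of neighbourhoods of $1$.
If $K$ is good and $\pi$ is a smooth representation of $G$, then taking $N_0=N_K$ we have
\begin{equation} \label{level}
\Jr(\pi)^{M_K}=\pi^K[h^{-1}].
\end{equation}
Indeed, a vector $v \in \pi^{M_KN_K}$ is fixed by $z^{-r}\bar N_Kz^r$ for large $r$ (for all $r \geq 0$ if $v \in \pi^K$).
Then $z^rv$ is fixed by $K \cap z^rKz^{-r}$, and $h^rv$ is its trace to $K$.

Let $\Sigma$ be the set of polynomials over $R$ with constant term $1$, and write $(-)^\fin$ for the $Z_M$-finite vectors.
By the Cayley--Hamilton theorem applied to $z^{-1}$, every $Z_M$-finite vector is killed by $f(z)$ for some $f \in \Sigma$.
If $h$ is an endomorphism of an $R$-module $W$ and $f \in \Sigma$, then $h$ is invertible on the kernel of $f(h)$.
Hence
\begin{equation} \label{kernels}
\text{the maps } \varprojlim\nolimits_h W \to W \to W[h^{-1}] \text{ are bijective on the kernels of } f(h).
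\end{equation}

\begin{lemm} \label{lemm:ord}
For every smooth representation $\pi$ of $G$ we have $\Ord_P(\pi) \cong \Jr(\pi)^\fin$, naturally in $\pi$.
\end{lemm}

\begin{proof}
Let $M^+=\{m \in M : mN_0m^{-1} \subseteq N_0\}$.
By definition, $\Ord_P(\pi)$ is the $Z_M$-finite part of $\Hom_{R[M^+]}(R[M],\pi^{N_0})$.
Since $M=\bigcup_r z^{-r}M^+$, the latter module is $\varprojlim_h \pi^{N_0}$.
Its natural map to $\Jr(\pi)$ is $M^+$-equivariant, hence $M$-equivariant, and we apply \eqref{kernels}.
\end{proof}

In particular, by \eqref{cell}, $\Ord_P(\Ind_{\bar P}^G(\sigma)) \neq 0$ whenever $\sigma^\fin \neq 0$.

From now on we abbreviate $\Rr_{\bar P}^G$ to $\Rr$.
Applying $\Jr$ to the restriction $\Cc(N,\Rr(\pi)) \to \pi$ of the counit gives a natural $M$-equivariant map $\varepsilon : \Rr(\pi) \to \Jr(\pi)$.

\begin{lemm} \label{lemm:adj}
Let $f \in \Sigma$ and let $\pi$ be a smooth representation of $G$.
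Then $\varepsilon$ is bijective on the kernels of $f(z)$, so that $\Ord_P(\pi) \cong \Rr(\pi)^\fin$.
If $\pi$ is injective, then $f(z)$ is surjective on both $\Rr(\pi)$ and $\Jr(\pi)$.
\end{lemm}

\begin{proof}
Let $K$ be good, and consider the representations by right translation
\begin{equation*}
X_K \coloneqq \Cc(K \backslash G,R), \qquad Y_K \coloneqq \Cc(\bar NM_K \backslash G,R)=\Ind_{\bar P}^G(\Cc(M_K \backslash M,R)).
\end{equation*}
We have $\Hom_G(X_K,\pi)=\pi^K$, and $h$ is induced by the endomorphism $u$ of $X_K$ with $u(1_K)=1_{Kz^{-1}K}$.
We have $\Hom_G(Y_K,\pi)=\Rr(\pi)^{M_K}$, and $z$ is induced by the automorphism $\zeta : 1_S \mapsto 1_{z^{-1}S}$ of $Y_K$.
The $G$-map $j : X_K \to Y_K$ with $j(1_K)=1_{\bar NK}$ satisfies $ju=\zeta j$, because
\begin{equation*}
\bigsqcup_{n \in N_K/zN_Kz^{-1}} \bar NKz^{-1}n^{-1}=z^{-1}\bar NK.
\end{equation*}

We claim that $j$ induces an isomorphism $X_K[u^{-1}] \cong Y_K$; for $\car(F)=0$ this is the comparison theorem of \cite{HMS}.
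The image contains the characteristic functions of all the sets $\bar NM_K(z^rN_Kz^{-r})g$.
It therefore contains all functions supported in $\bar PN$, so it is $Y_K$.
Now let $x=\sum_i a_i1_{Kg_i}$ with $j(x)=0$.
The groups $\bar N^{(r)} \coloneqq z^r\bar N_Kz^{-r}$ increase to $\bar N$, and $u^r(1_K)$ is the characteristic function of $Kz^{-r}K=z^{-r}\bar N^{(r)}K$.
Thus $u^r(x)$ is a left translate of $x_r \coloneqq \sum_i a_i1_{\bar N^{(r)}Kg_i}$.
Put $C=\bigcup_i Kg_i$ and take $r$ with $\bar N \cap CC^{-1} \subseteq \bar N^{(r)}$.
Then $x_r$ agrees with $j(x)=0$ on $C$.
Since $x_r$ is left $\bar N^{(r)}$-invariant and supported in $\bar N^{(r)}C$, it vanishes.
This proves the claim.

It follows that $\Rr(\pi)^{M_K}=\varprojlim_h \pi^K$, and under \eqref{level} the map $\varepsilon$ becomes the natural map $\varprojlim_h \pi^K \to \pi^K[h^{-1}]$.
The first assertion follows from \eqref{kernels} and Lemma \ref{lemm:ord}.
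As $z^\Z$ acts freely on $M_K \backslash M$ and $f(0)=1$, the endomorphism $f(\zeta)$ of $Y_K$ is injective.
So is the endomorphism $f(u)$ of $X_K$, by \eqref{kernels} and the claim.
If $\pi$ is injective, then $f(z)$ is therefore surjective on $\Rr(\pi)^{M_K}$, and $f(h)$ is surjective on $\pi^K$, hence on $\Jr(\pi)^{M_K}$.
\end{proof}

\subsection{Proof of acyclicity}

We use \cite[Lemma 3]{Hau} in the following form.
\emph{Let $\car(F)=p$ and let $\kappa$ be a smooth representation of $P$ killed by a power of $p$.
If $\Jr(\kappa)=0$, then $\Jr^n(\kappa)=0$ for all $n$.}
Writing $\kappa=\bigcup_r \kappa[p^r]$ extends this to all $p$-power torsion $\kappa$.

\begin{lemm} \label{lemm:vanish}
If $\car(F)=p$ and $\pi$ is $P$-finite, then $\Jr^n(\pi)=0$ for all $n \geq 1$.
\end{lemm}

\begin{proof}
We follow \cite[Lemma 4]{Hau}.
By Lemmas \ref{lemm:ord} and \ref{lemm:adj}, the counit gives a map $\Cc(N,\Ord_P(\pi)) \to \pi$ which becomes an isomorphism under $\Jr$.
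Let $\kappa$ be its kernel and $\pi'$ its image.
By left exactness, $\Jr(\kappa)=0$ and $\Jr(\pi')=\Jr(\pi)$.
So all the $\Jr^n(\kappa)$ vanish, and \eqref{cell} gives $\Jr^n(\pi')=0$ for $n \geq 1$.
It follows that $\Jr(\pi/\pi')=0$.
So all the $\Jr^n(\pi/\pi')$ vanish too, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:acyclic}]
(1) Local $Z_M$-finiteness passes to subquotients, extensions, and direct sums.
Since $\Jr$ is left exact and commutes with direct sums, $P$-finiteness passes to subrepresentations, extensions, and direct sums.
If $\pi$ is $P$-finite and $\pi' \subseteq \pi$, then $\Jr^1(\pi')=0$ by Lemma \ref{lemm:vanish}, so $\Jr(\pi/\pi')$ is a quotient of $\Jr(\pi)$.

If $\pi^K$ is artinian, then $\pi^K[h^{-1}]$ is a quotient of $\pi^K$, because an injective endomorphism of an artinian module is bijective.
An artinian $R$-module is the union of the terms of its socle series, which have finite length and are stable under all endomorphisms.
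The last assertion of (1) now follows from \eqref{level}.

(3) Choose an injective resolution $\pi \to \Ic^\bullet$.
An injective representation of $G$ is acyclic for all compact open subgroups, hence for their closed subgroups.
So $\Jr(\Ic^\bullet)$ has cohomology $\Jr^\bullet(\pi)$, and by Lemmas \ref{lemm:ord} and \ref{lemm:vanish} the composite
\begin{equation} \label{composite}
\Ord_P(\pi) \to \Rr(\Ic^\bullet) \xrightarrow{\varepsilon} \Jr(\Ic^\bullet)
\end{equation}
is a quasi-isomorphism.
Let $W$ be a cohomology module of the cone of $\varepsilon$.
By Lemma \ref{lemm:adj}, each $f(z)$ with $f \in \Sigma$ is surjective on the cone and has acyclic kernel, so it is bijective on $W$.

We claim that $\Ext_M^i(\sigma,W)=0$ for all $i$ and all locally $Z_M$-finite $\sigma$.
If some $f(z)$ kills $\sigma$, this holds because the central element $z$ acts in the same way through either variable.
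It then holds for direct sums of such $\sigma$.
In general $\sigma$ is a quotient of $\bigoplus_{f \in \Sigma} \ker(f(z)|\sigma)$ with locally $Z_M$-finite kernel, and the claim follows by induction on $i$.

Hence both arrows in \eqref{composite} become isomorphisms under $\RR\Hom_M(\sigma,-)$.
The functor $\Rr$ preserves injectives, since its left adjoint is exact.
So $\RR\Hom_M(\sigma,\Rr(\Ic^\bullet))$ is represented by $\Hom_G(\Ind_{\bar P}^G(\sigma),\Ic^\bullet)$, which proves (3).

(2) Choose a discrete cocompact free abelian subgroup $\Lambda$ of $Z_M$; the ring $A \coloneqq R[\Lambda]$ is noetherian.
Let $\nu=(M',\af)$ run through the pairs consisting of a compact open subgroup of $M$ and an ideal of $A$ with $A/\af$ finite over $R$.
The representations $\sigma_\nu \coloneqq \cind_{M' \times \Lambda}^M(A/\af)$ are locally $Z_M$-finite, and $(-)^\fin$ is the filtered colimit of the functors $\Hom_M(\sigma_\nu,-)$.
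By Lemma \ref{lemm:adj}, $\Ord_P$ is the colimit of the functors $\Hom_G(\Ind_{\bar P}^G(\sigma_\nu),-)$.
With $\tau=\Ord_P(\pi)$, part (3) gives
\begin{equation*}
\RR^n\Ord_P(\pi)=\varinjlim \Ext_G^n(\Ind_{\bar P}^G(\sigma_\nu),\pi)=\varinjlim \Ext_M^n(\sigma_\nu,\tau)=(\RR^n(-)^\fin)(\tau).
\end{equation*}
Restriction to an open subgroup preserves injectives, so the last term can be computed among smooth representations of a fixed group $M' \times \Lambda$, taking $\Lambda$-finite vectors.

In that category, an essential extension $\tau'$ of a locally $\Lambda$-finite object $\tau$ is locally $\Lambda$-finite.
Indeed, a vector of $\tau'$ generates a subrepresentation $V$ which is finitely generated over $A$.
Some $\af$ as above kills $V \cap \tau$, so $\af^rV \cap \tau=0$ for large $r$ by the Artin--Rees lemma, whence $\af^rV=0$.
Thus $\tau$ has an injective resolution by locally $\Lambda$-finite objects, and the term above vanishes for $n \geq 1$.
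\end{proof}

\subsection{Groups of rank one} \label{ss:rankone}

In this subsection $G$ has semisimple $F$-rank one.
Its reduced building is a tree, with vertex set $\Vc$, on which $Z_G$ acts trivially.
Vertex stabilisers are open and compact modulo $Z_G$.
Let $(x_i)_{i \in \Z}$ be the consecutive vertices of the apartment of $M$.
We have $mx_i=x_{i+d(m)}$ for a homomorphism $d : M \to \Z$, and we orient the apartment so that $d(z)>0$.
Put $M^0=\ker(d)$.
Let $K_i$, $N_i$, $\bar N_i$ be the stabilisers of $x_i$ in $G$, $N$, $\bar N$, and let $I=K_0 \cap K_1$.
We use the following standard facts (see \cite{Tits}).
\begin{itemize}
\item The $x_i$ form a system of representatives for the $N$-orbits, and for the $\bar N$-orbits, in $\Vc$.
The group $N_i$ fixes $x_{i-1}$ and is transitive on the other neighbours of $x_i$, whose number $[N_i:N_{i+1}]$ is divisible by $p$.
Likewise $\bar N_i$ fixes $x_{i+1}$ and is transitive on the other neighbours.
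\item We have $I=M^0I^+$, where the pro-$p$ Iwahori subgroup $I^+=\bar N_0M_1N_1$ is good and normal in $I$, and $M_1=M \cap I^+$.
\item We have $G=\bar PK_0$ and $\bar P \cap K_0=M^0\bar N_0$.
Some $w \in K_0$ normalises $M^0$, exchanges $N$ and $\bar N$, and sends $x_i$ to $x_{-i}$.
\end{itemize}
Let $b : \Vc \to \Z$ be the $\bar N$-invariant function with $b(x_i)=i$.
Each vertex $x$ has one neighbour where $b$ equals $b(x)+1$, and $b$ equals $b(x)-1$ at the others.
Hence $b<i$ on the branch $\Vc_i$ at $x_i$ which contains $x_{i-1}$ (we exclude $x_i$ from it).
This branch is stable under $N_i$.
Choosing an extremal vertex of the convex hull, we see that
\begin{equation} \label{extremal}
\parbox{0.82\linewidth}{every finite non-empty subset of $\Vc$ has a $G$-translate which contains some $x_i$ and lies in $\{x_i\} \cup \Vc_i$; for a subset of $Gx_0$ one can take $i=0$.}
\end{equation}
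Finally, $N$ acts trivially on $\Ind_{\bar P}^G(\sigma)/\Cc(N,\sigma)$ by the Bruhat decomposition.
If $p\sigma=0$, then $h$ kills this quotient, so that
\begin{equation} \label{Jind}
\Jr(\Ind_{\bar P}^G(\sigma))=\sigma.
\end{equation}

\begin{prop} \label{prop:free}
Let $R$ be a field of characteristic $p$, and let $\pi$ be a locally $Z_G$-finite smooth representation of $G$ which is not $P$-finite.
Then $\pi$ has a subrepresentation $Y$ of infinite length such that $\Ord_P(Y)=0$ and $Y$ surjects onto $\Ind_{\bar P}^G(\sigma')$ for some finite-dimensional $\sigma' \neq 0$.
\end{prop}

Step 2 below is a version of the construction of irreducible modules in \cite{CL}, and the map in Step 3 is the intertwiner of \cite{BL,HV}.

\begin{proof}
\emph{Step 1: a representation of $I$.}
Since $Z_Gz^\Z$ is cocompact in $Z_M$, the $R[z]$-module $\Jr(\pi)$ is not torsion.
The pro-$p$ group $M_1$ has non-zero invariants in $R(z) \otimes_{R[z]} \Jr(\pi)$, so $\pi^{I^+}$ is not a torsion $R[h]$-module by \eqref{level}.
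The action of $M^0$ on $\pi^{I^+}$ commutes with $h$ and is locally finite.
Take a finite-dimensional $M^0$-stable subspace containing a non-torsion vector, and apply to it a non-zero polynomial in $h$ which kills its torsion vectors.
Let $\psi$ be an irreducible $M^0$-subrepresentation of the image.
Then $\psi \subseteq \pi^{I^+}$ is stable under $I$, and no non-zero vector of $\psi$ has torsion class in $\Jr(\pi)$.

\emph{Step 2: a representation of $K_0$.}
Write $E \coloneqq \cind_I^{K_0}(\psi)=\bigoplus_y E_y$, where $y$ runs through the neighbours of $x_0$, with $E_{x_1}=\psi$ and $E_{x_{-1}}=w\psi$.
Put $E'=\bigoplus_{y \neq x_{-1}} E_y$.
The map $v \mapsto v^\natural \coloneqq \sum_{n \in N_0/N_1} nv$ is an $M^0$-isomorphism from $\psi$ onto $\psi^\natural \coloneqq (E')^{N_0}$.
The group $N_0=w\bar N_0w^{-1}$ acts trivially on $w\psi$, so $E^{N_0}=\psi^\natural \oplus w\psi$.
The invariants of $wI^+w^{-1}$ in $E'$ form a non-zero $M^0$-stable subspace of $\psi^\natural$, so they equal $\psi^\natural$.
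Hence $\psi^\natural$ is stable under $wIw^{-1}$.

Let $V \subseteq E$ be the $K_0$-subrepresentation generated by $\psi^\natural$.
We claim that $V^{N_0}=\psi^\natural$.
Otherwise $V$ meets $w\psi$ non-trivially, so $V=E$.
Counting dimensions, we then have a direct sum
\begin{equation*}
E=\psi^\natural \oplus \bigoplus_{n \in N_0/N_1} nw\psi^\natural.
\end{equation*}
Choose a non-zero $e \in (w\psi^\natural)^{N_1}$.
The vector $\sum_{n \in N_0/N_1} ne$ is fixed by $N_0$ and does not lie in $\psi^\natural$.
But its component in $E_{x_{-1}}$ is $[N_0:N_1]$ times that of $e$, hence zero.
This contradiction proves the claim.

Let $\lambda : V \to \psi$ be the projection to $E_{x_1}$.
It is $I$-equivariant and injective on $V^{N_0}$.
As $N_0$ is pro-$p$, the kernel of $\lambda$ contains no non-zero $N_0$-subrepresentation.

\emph{Step 3: an embedding in a parabolic induction.}
Put $Y=\cind_{K_0}^G(V)$ and $\sigma=\cind_{M^0}^M(\psi)$.
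We grade $\sigma=\bigoplus_{i \in d(M)} \sigma_i$ by $\sigma_{d(m)}=m\psi$; in particular $\sigma$ is free of finite rank over $R[z^{\pm1}]$.
For $v \in V$, the formula $f_v(m\bar nk)=m\lambda(kv)$ (with $m \in M$, $\bar n \in \bar N$, $k \in K_0$) defines an element of $\Ind_{\bar P}^G(\sigma)$, and $f_v(g) \in \sigma_{b(gx_0)}$.
The map $v \mapsto f_v$ extends to a $G$-map $\iota : Y \to \Ind_{\bar P}^G(\sigma)$.

This map is injective.
Indeed, by \eqref{extremal} it suffices to consider $y \in Y$ supported in $\{x_0\} \cup \Vc_0$, with component $v \neq 0$ at $x_0$.
For $n \in N_0$, the component of $\iota(y)(n)$ in $\sigma_0$ is then $\lambda(nv)$, which is non-zero for some $n$ by Step 2.
By \eqref{Jind} we get $\Jr(Y) \subseteq \sigma$, so $\Ord_P(Y)=0$ by Lemma \ref{lemm:ord}.

For $v \in \psi$ and $k \in K_0$, we have $\lambda(kv^\natural)=0$ if $k^{-1}x_1=x_{-1}$, and otherwise $k \in IN_0 \subseteq \bar PN_0$.
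Therefore $\iota(v^\natural)=v1_{N_0}$.
Let $r \geq 1$ and $\sigma^{(r)}=\sigma/(z^r-1)\sigma$.
The image of $Y$ in $\Ind_{\bar P}^G(\sigma^{(r)})$ contains the translates of $v1_{N_0}$ by the elements $mz^{rj}$.
So for each $m \in M$ and $v \in \psi$ it contains $(mv)1_{N_i}$ for arbitrarily large $i$.
Thus it contains $\Cc(N,\sigma^{(r)})$, and $Y$ surjects onto $\Ind_{\bar P}^G(\sigma^{(r)})$.
We take $\sigma'=\sigma^{(1)}$.
When $r$ is a power of $p$, the length of $\sigma^{(r)}=\sigma/(z-1)^r\sigma$ is at least $r$, so $Y$ has infinite length.

\emph{Step 4: an embedding in $\pi$.}
The inclusion $\psi \subseteq \pi$ gives a $K_0$-map $V \subseteq E \to \pi$, hence a $G$-map $Y \to \pi$.
Suppose that its kernel $Y'$ is non-zero.
The $N$-orbits in $\Vc$ are infinite, so $Y^N=0$, and there are $y \in Y'$ and $n \in N$ with $(n-1)y \neq 0$.
The image of this vector under $\iota$ lies in $\Cc(N,\sigma)$, so it is supported in some compact open subgroup $N'$ of $N$.
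The $N'$-subrepresentation which it generates contains a non-zero invariant vector $s1_{N'}$.
Thus $\Jr(Y')$ is a non-zero $M$-subrepresentation of $\sigma$.

It has finite codimension.
To see this, take a non-zero element, with lowest degree $i_0$ and highest degree $i_1$.
Each $\sigma_i$ is irreducible under $M^0$, so linear combinations of $M$-translates of this element can be used to cancel, one at a time, all components of degree outside $[i_0,i_1]$ of any vector of $\sigma$.

The image of $\Jr(Y)$ in $\Jr(\pi)$ is therefore finite-dimensional, hence torsion.
But for $v \in \psi$ it contains the class of the trace of $v$ from $N_1$ to $N_0$, which is the class of $v$.
This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rankone}]
If $\pi$ is $P$-finite, then $\Ord_P$ is exact on its subquotients by Theorem \ref{theo:acyclic}.
If not, Proposition \ref{prop:free} shows that $\pi$ has infinite length and that $\Ord_P$ does not preserve the surjection $Y \to \Ind_{\bar P}^G(\sigma')$.
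\end{proof}

We now exhibit a representation to which Proposition \ref{prop:free} applies.
Let $X=\F_p[\Vc]$, viewed as a representation of $G$ over the polynomial ring $\F_p[t]$, where $t$ sends a vertex to the sum of its neighbours.
Let $\chi$ be $\F_p[t^{\pm1}]$ with $m \in M$ acting by $t^{d(m)}$.
For $x \in \Vc$ put $s_x(g)=t^{b(gx)}$.

\begin{lemm} \label{lemm:X}
The map $x \mapsto s_x$ is an $\F_p[t][G]$-linear injection $X \to \Ind_{\bar P}^G(\chi)$, and $X$ is admissible over $\F_p[t]$.
If $\car(F)=p$, then the $\F_p$-representation $X/tX$ is not $P$-finite.
\end{lemm}

For $\GL_2$, the last assertion is related to the non-admissibility of universal supersingular modules (see \cite{Hu,Sch,Wu}).

\begin{proof}
The map is $G$-equivariant.
It commutes with $t$ because the number of neighbours of a vertex at which $b$ decreases is divisible by $p$.
If an element of $X$ is supported in $\{x_i\} \cup \Vc_i$, then its coefficient at $x_i$ is the coefficient of $t^i$ in the value of its image at $1$.
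Injectivity follows from \eqref{extremal}.

Filter $X$ by the distance to $x_0$.
Then $t$ has degree one and is injective on the associated graded module, which is therefore free over $\F_p[t]$.
So $X$ is free.
For a compact open subgroup $K$, the submodule $X^K$ has finite rank, since it embeds in $\Ind_{\bar P}^G(\chi)^K$.
A submodule of finite rank of a free $\F_p[t]$-module is finitely generated, so $X$ is admissible.

Let $\car(F)=p$.
By \eqref{Jind}, the representation $X[t^{-1}] \subseteq \Ind_{\bar P}^G(\chi)$ is $P$-finite over $\F_p[t^{\pm1}]$.
Lemma \ref{lemm:vanish} gives $\Jr^1(X)[t^{-1}]=0$.
On the other hand
\begin{equation*}
\Jr^1(X)=\bigoplus_{i \in \Z} \Jr^1(\F_p[N/N_i]),
\end{equation*}
and $z$ shifts the summands by $d(z)$, so $\Jr^1(X)$ is torsion-free over $\F_p[z]$.
By Shapiro's lemma, the corestriction embeds $\Hr^1(N_i,\F_p) \neq 0$ in $\Hr^1(N',\F_p[N/N_i])$ for every $N' \supseteq N_i$, so $\Jr^1(X) \neq 0$.
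Hence the kernel of $t$ on $\Jr^1(X)$ is non-zero and torsion-free over $\F_p[z]$.
This kernel is a quotient of $\Jr(X/tX)$, which is therefore not locally $Z_M$-finite.
\end{proof}

\subsection{Coefficient rings}

The rank of $G$ is again arbitrary.
We fix a discrete cocompact free abelian subgroup $\Lambda_G$ of $Z_G$.

\begin{lemm} \label{lemm:cind}
Let $R$ be any commutative ring.
Let $\pi$ be a direct sum of representations $\cind_H^G(W)$, where $H$ is open in $G$, an open subgroup of $H$ acts trivially on $W$, and $\bigcap_r p^rW=0$.
Then $\Rr(\pi)=0$.
\end{lemm}

\begin{proof}
By Mackey's formula, $\pi|_{N_0}$ is a direct sum of modules $W'$ with $\bigcap_r p^rW'=0$, each fixed by an open subgroup $N'$ of $N_0$.
Let $\sigma$ be a smooth representation of $M$.
The functions $s1_{nN''}$ with $N'' \subseteq N'$ open span $\Cc(N,\sigma)$, and each of them is the sum of $p$ translates under $N'$ of one function, since $N''$ has an open subgroup of index $p$.
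So the $N'$-coinvariants of $\Cc(N,\sigma)$ are $p$-divisible, and every $N_0$-map $\Cc(N,\sigma) \to W'$ is zero.
Hence $\Hom_G(\Ind_{\bar P}^G(\sigma),\pi)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:question}]
If $p$ is invertible, then $\Lr_P^G$ is exact, and $\Rr_P^G$ is a twist of $\Lr_{\bar P}^G$ by second adjointness (\cite[Corollary 1.3]{DHKM}).
Otherwise $R$ has a residue field $k$ of characteristic $p$.
The representation $\Ind_{\bar P}^G(k)$ is not killed by $\Rr$, but it is a quotient of a direct sum of representations $\cind_K^G(k)$ with $K$ compact open.
So $\Rr$ is not exact by Lemma \ref{lemm:cind}, and by symmetry neither is $\Rr_P^G$.

Let $\pi$ be the space of functions $G \to k$ which are right invariant under some open subgroup.
Choose a compact open subgroup $K$ and an element $n \in N \setminus K$ normalising it.
Then $n$ acts on the right on $G/K$, with all orbits of the same size $p^a>1$.
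If $f$ is the characteristic function of a set of representatives of these orbits, then $1=\sum_{0 \leq i<p^a} n^if$ has image $p^af=0$ in the $N$-coinvariants.
Thus $\Lr_P^G$ does not preserve the injection $k \to \pi$.
\end{proof}

Necessity in Theorem \ref{theo:rings} reduces to the next three lemmas.
In the first two we construct a surjection $\pi_2 \to \pi_3$ of admissible representations with $\Ord_P(\pi_2)=0$ and $\Ord_P(\pi_3) \neq 0$; its kernel is admissible because $R$ is noetherian.

\begin{lemm} \label{lemm:equal}
Suppose that $\car(F)=p$, $G$ has semisimple rank one, and $R$ is a domain of characteristic $p$ which is not a field.
Then $\Ord_P$ is not exact on $\Mod_G^\adm(R)$.
\end{lemm}

\begin{proof}
A non-zero non-unit $t \in R$ generates a polynomial ring $\F_p[t]$, over which $R$ is flat.
By Lemma \ref{lemm:X} and Proposition \ref{prop:free}, some subrepresentation $Y$ of $X/tX$ surjects onto $\Ind_{\bar P}^G(\sigma')$ with $\sigma' \neq 0$ finite-dimensional over $\F_p$.
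Let $\tilde Y$ be the preimage of $Y$ in $X$.
We obtain a surjection
\begin{equation*}
\pi_2 \coloneqq R \otimes_{\F_p[t]} \tilde Y \to \pi_3 \coloneqq \Ind_{\bar P}^G(R/tR \otimes_{\F_p} \sigma').
\end{equation*}
Here $\pi_3$ is admissible and $\Ord_P(\pi_3) \neq 0$.
Invariants under compact open subgroups commute with flat base change, so $\pi_2$ is admissible by Lemma \ref{lemm:X}.
Moreover $\pi_2$ embeds in $\Ind_{\bar P}^G(R \otimes_{\F_p[t]} \chi)$, so $\Jr(\pi_2) \subseteq R[t^{-1}]$ by \eqref{Jind}.
For $f \in \Sigma$, the operator $f(z)$ acts on this domain by $f(t^{d(z)}) \in 1+tR$, which is non-zero.
Hence $\Ord_P(\pi_2)=0$.
\end{proof}

\begin{lemm} \label{lemm:mixed}
If $R$ is a domain of characteristic $0$ in which $p$ is not invertible, then $\Ord_P$ is not exact on $\Mod_G^\adm(R)$.
\end{lemm}

\begin{proof}
We use an affine generic character, as in the construction of simple supercuspidal representations (\cite{GR}).
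Let $S$ be a maximal split torus of $M$, with normaliser $\mathcal{N}$ in $G$.
Fix an alcove in the apartment of $S$ in the reduced building, a point $x$ of it, and let $I^+$ be its pro-$p$ Iwahori subgroup, which is good.
Each half-apartment $a$ bounded by a wall determines a compact subgroup $U_a$ of a root group.
Call $a$ \emph{simple} if it contains the alcove and is bounded by one of its walls.
For such an $a$, consider the reductive quotient of the parahoric subgroup of the corresponding face of the alcove.
The image of $I^+$ in it is a non-trivial $p$-group, equal to the image of $U_a$, and $U_{a'}$ has trivial image for every other simple $a'$.
Multiplying characters of order $p$ of these $p$-groups, we get a smooth character $\theta : I^+ \to \mu_p(\mathbb{C})$ which is non-trivial on $U_a$ for all simple $a$.

Let $I^+$ act on $W=R \otimes_\Z \Z[\mu_p]$ through $\theta$, let $\Lambda_G$ act trivially, and put $\pi_2=\cind_{I^+ \times \Lambda_G}^G(W)$.
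We check that $\pi_2$ is admissible.
We have $G=I^+\mathcal{N}I^+$.
Let $K$ be an open normal subgroup of $I^+$ and $n \in \mathcal{N}$.
If $n^{-1}U_an=U_{n^{-1}a}$ lies in $K$ for some simple $a$, then every function in $\pi_2^K$ vanishes on $I^+nI^+$, because $W^{U_a}=0$.
There is a constant $c$ such that $U_{a'} \subseteq K$ whenever $a'$ contains the ball of radius $c$ about $x$.
The points $y$ such that no simple half-apartment contains the ball of radius $c$ about $y$ form a bounded set, since the alcove is a product of simplices.
The $n$ with $nx$ in this set form a subset of $\mathcal{N}$ which is relatively compact modulo $\Lambda_G$.
So all functions in $\pi_2^K$ are supported in one finite union of cosets of $I^+ \times \Lambda_G$, and $\pi_2^K$ is finitely generated.

Krull's intersection theorem and Lemmas \ref{lemm:cind} and \ref{lemm:adj} give $\Ord_P(\pi_2)=0$.
The trivial representation $R/pR$ is a quotient of $W$.
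So there is a map $\pi_2 \to \pi_3 \coloneqq \Ind_{\bar P}^G(R/pR)$ whose image contains the characteristic function of $\bar PI^+$.
The $P$-translates of this function span $\Cc(N,R/pR)$, so the map is surjective.
Finally $\Ord_P(\pi_3) \neq 0$.
\end{proof}

\begin{lemm} \label{lemm:zero}
Suppose that $\car(F)=0$, $G$ has semisimple rank one, and $R$ is a field of characteristic $p$.
Then $\Ord_P$ is not exact on $\Mod_G^\adm(R)$.
\end{lemm}

\begin{proof}
We adapt the argument given for $\GL_2$ in \cite{EP}.
We use the notation of §~\ref{ss:rankone}, and work modulo $\Lambda_G$, so that $K_0$, $K_1$, and $I$ are profinite.
The subgroup $G^+$ which preserves the bipartition of the tree is the amalgam $K_0 *_I K_1$.
It has index at most $2$, and $G$ is generated by $G^+$ and the normaliser of $I$.

Let $\pi$ be an admissible $\F_p$-representation of $G/\Lambda_G$.
For $i=0,1$, choose a $K_i$-embedding of $\pi$ in $\mathcal{C}^\infty(K_i,\F_p)^{r_i}$, with $r_0[K_0:I]=r_1[K_1:I]$.
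The two targets are isomorphic injective representations of $I$ with finite socle.
Each is the direct sum of an injective envelope of $\pi|_I$ and a complement, and the complements are isomorphic because their socles are.
So there is an $I$-isomorphism between the targets which is the identity on $\pi$.
Gluing along it and inducing from $G^+$ to $G$, we embed $\pi$ in an admissible representation $\Omega$ of $G/\Lambda_G$ which is injective over $I$.
Then $\Hr^n(N_1,\Omega)=0$, and so $\Jr^n(\Omega)=0$, for $n \geq 1$.

As $\car(F)=0$, quotients of admissible $\F_p$-representations are admissible (\cite[§~2.2]{Em1}).
Iterating and extending scalars, we resolve the trivial representation $R$ by $\Jr$-acyclic admissible representations, with admissible kernels.
On admissible representations $\Ord_P=\Jr$, by \eqref{level} and Lemma \ref{lemm:ord}.
If this functor were exact on them, then $\Jr^n(R)$ would vanish for all $n \geq 1$.
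But the compact open subgroups of $N$ are Poincaré groups of dimension $n=\dim_{\mathbb{Q}_p}N \geq 1$, and the corestrictions between their cohomology groups of degree $n$ are isomorphisms (\cite[§~I.4.5]{Ser}).
So $\Jr^n(R) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rings}]
For sufficiency we may treat $R'$ and $R''$ separately, and Theorem \ref{theo:acyclic} covers $R'$.
Over $R''$ the functor $\Jr$ is exact, since pro-$p$ groups have no higher cohomology.
Dividing $v \in \pi^{N'}$ by the volume of $N'$ identifies $\Jr(\pi)$ with a twist of $\Lr_P^G(\pi)$.
Over a noetherian $\Z[1/p]$-algebra, $\Lr_P^G$ preserves admissibility (\cite[Corollary 1.5]{DHKM}).
So $\Ord_P=\Jr$ on admissible representations by Lemma \ref{lemm:ord}.

For necessity, we first remove the hypothesis on the rank in Lemmas \ref{lemm:equal} and \ref{lemm:zero}.
Choose a minimal parabolic subgroup of $G$ for which $P=MN$ is standard, and a simple root $\alpha$ which is not a root of $M$.
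Let $Q$ be the standard parabolic subgroup attached to $\{\alpha\}$ and $L$ its Levi subgroup.
Then $L$ has semisimple rank one and $L \cap P \neq L$.
When $R$ is noetherian and $p$ is nilpotent, we have
\begin{equation*}
\Rr_{\bar P}^G \circ \Ind_{\bar Q}^G \cong \Ind_{M \cap \bar Q}^M \circ \Rr_{L \cap \bar P}^L
\end{equation*}
by \cite[Theorem 1.2 and §~5]{AHV}, and these right adjoints agree with $\Ord_P$ and $\Ord_{L \cap P}$ on admissible representations (\cite[Corollary 4.13]{AHV}).
Parabolic induction is exact and faithful, and preserves admissibility.
So a counterexample for $(L,L \cap P)$ induces one for $(G,P)$.

Now assume that $\Ord_P$ is exact on $\Mod_G^\adm(R)$.
The same then holds over every quotient of $R$.
Let $\mathfrak{m}$ be a maximal ideal containing $p$ and let $\mathfrak{p} \subseteq \mathfrak{m}$ be a prime ideal.
Lemma \ref{lemm:zero} for $R/\mathfrak{m}$ gives $\car(F)=p$.
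Lemma \ref{lemm:mixed} for $R/\mathfrak{p}$ gives $p \in \mathfrak{p}$, and then Lemma \ref{lemm:equal} gives $\mathfrak{p}=\mathfrak{m}$.
Thus the maximal ideals containing $p$ are minimal primes.
They are therefore finitely many isolated points of $\operatorname{Spec}(R)$, and we take for $R'$ the product of the corresponding local rings.
\end{proof}

\subsection{A counterexample on extensions}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Write $F=\F_q((t))$, $\of=\F_q[[t]]$, $F'=\F_{q^2}((t))$, and $\of'=\F_{q^2}[[t]]$.
Let $H=\PGL_2(F)$, and identify its upper triangular Borel subgroup $B$ with the group of affine maps $(a,n) : x \mapsto ax+n$ of $F$.
Let $T=F^\times$ be the diagonal torus, so that $M=T \times H$.
We apply the notation of §~\ref{ss:rankone} to $(H,B)$, with $K_0=\PGL_2(\of)$.
Put $\chi'=F' \otimes_{\F_p[t]} \chi$.
Since $ts_{x_0}-s_{x_{-1}}=(t-t^{-1})1_{N_0}$, and $1_{N_0}$ generates $\Ind_{\bar B}^H(\chi')$ over $F'$, Lemma \ref{lemm:X} gives
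\begin{equation*}
\Pi \coloneqq F' \otimes_{\F_p[t]} X \cong \Ind_{\bar B}^H(\chi').
\end{equation*}

We first map $\Pi$ to an admissible representation.
For $i=0,1$, a non-split torus of $\PGL_2(\F_q)$ provides a cyclic subgroup $\Gamma_i \subseteq K_i$ of order $q+1$ which is simply transitive on the neighbours of $x_i$.
The tree of $\Gamma \coloneqq \Gamma_0 * \Gamma_1$ maps to the tree of $H$ by a local bijection, hence isomorphically.
So $\Gamma$ is a discrete cocompact subgroup of $H$, in which $\Gamma_i$ is the stabiliser of $x_i$.
Let $\rho$ be the free $\of'$-module with basis $v_0,v_1$, and define idempotents $e_0,e_1$ on it by $e_iv_i=v_i$ and $e_iv_{1-i}=tv_i$.
Choose non-trivial characters $\theta_i : \Gamma_i \to \F_{q^2}^\times$, and let $\gamma \in \Gamma_i$ act on $\rho$ by $e_i+\theta_i(\gamma)(1-e_i)$.
Then $\sum_{\gamma \in \Gamma_i}\gamma$ acts by $e_i$.
It follows that the $\Gamma$-equivariant map $v : X \to \rho$ with $v(x_i)=v_i$ commutes with $t$.
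Let $\Omega$ be the smooth induction $\Ind_\Gamma^H(\rho[t^{-1}]/\rho)$.
We get an $H$-map
\begin{equation*}
\varphi : \Pi \to \Omega, \qquad \varphi(c \otimes x)(g)=c\,v(gx) \bmod \rho.
\end{equation*}
The subrepresentation $\varphi(t^{-1} \otimes X)$ is a non-zero quotient of $X/tX$.

Let $a \in T$ act on $\Omega$ as multiplication by $at^{-\val(a)} \in \of^\times$.
This makes $\Omega$ a smooth $\F_p$-representation of $H \times T$.
It is admissible, because its invariants under $1+t^r\of$ are $\Ind_\Gamma^H(t^{-r}\rho/\rho)$ and $\Gamma$ is cocompact.
We put
\begin{equation*}
\pi=\Ind_{H \times B}^G(\Omega), \qquad \sigma=\cind_{T \times K_0}^M(\chi'),
\end{equation*}
with $K_0$ acting trivially on $\chi'$.
Then $\pi$ is admissible and $\Ind_{\bar P}^G(\sigma)=\cind_{H \times K_0}^G(\Pi)$.
Let $B_0=B \cap K_0$.
Since $H=BK_0$, Frobenius reciprocity gives
\begin{equation} \label{shapiro}
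\Ext_G^1(\Ind_{\bar P}^G(\sigma),\Ind_{H \times B}^G(W)) \cong \Ext_{H \times B_0}^1(\Pi,W),
\end{equation}
naturally in the smooth representation $W$ of $H \times T$.
For $W=\Omega$, let $\xi$ be the class of the smooth extension $\Omega \oplus \Pi$ on which $H$ acts diagonally and $(a,n) \in B_0$ acts by
\begin{equation*}
(\omega,y) \mapsto (a\omega+n\varphi(y),y).
\end{equation*}

Suppose that $\xi$ lies in the image of \eqref{ext}.
Let $\Omega' \subseteq \Omega$ be the sum of the images of all $H$-maps $\Ind_{\bar B}^H(\tau) \to \Omega$ with $\tau$ finite-dimensional over $\F_p$; it is stable under $H \times T$.
As $\Ord_P(\pi)$ is locally finite under the first factor $T$ of $M$, the composite
\begin{equation*}
\Ind_{\bar P}^G(\Ord_P(\pi)) \to \pi \to \Ind_{H \times B}^G(\Omega/\Omega')
\end{equation*}
is zero.
By \eqref{shapiro}, the pushout of our extension along $\Omega \to \Omega/\Omega'$ splits.
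So $(1,1) \in B_0$ acts trivially on the pushout, which means that $\varphi(\Pi) \subseteq \Omega'$.
The finitely generated representation $\varphi(t^{-1} \otimes X)$ is then a subquotient of a single $\Ind_{\bar B}^H(\tau)$.
After extending scalars to $\overline{\F}_p$, some irreducible quotient of $X/tX$ is therefore a subquotient of a principal series.
But such a quotient is supersingular, and a supersingular representation of $\GL_2(F)$ is not a subquotient of any principal series (\cite{BL}).
So \eqref{ext} is not surjective for $n=1$.

Finally, $\Rr(\pi)=\Ord_P(\pi)$ by \cite[Corollary 4.13]{AHV}.
The Grothendieck spectral sequence then embeds the cokernel of \eqref{ext} for $n=1$ in $\Hom_M(\sigma,\RR^1\Rr(\pi))$, so $\RR^1\Rr(\pi) \neq 0$.
\end{proof}

\begin{thebibliography}{DHKM24}

\bibitem[AHV19]{AHV}
N.~Abe, G.~Henniart, and M.-F. Vignéras, \emph{Modulo $p$ representations of reductive $p$-adic groups: functorial properties}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8297--8337.

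\bibitem[BL94]{BL}
L.~Barthel and R.~Livné, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

\bibitem[CL76]{CL}
R.~W. Carter and G.~Lusztig, \emph{Modular representations of finite groups of Lie type}, Proc. London Math. Soc. (3) \textbf{32} (1976), 347--384.

\bibitem[Das24]{Das}
A.~Das, \emph{A restriction problem for mod-$p$ representations of $\mathrm{SL}_2(F)$}, arXiv:2412.11751.

\bibitem[DHKM24]{DHKM}
J.-F. Dat, D.~Helm, R.~Kurinczuk, and G.~Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024), 929--949.

\bibitem[Eme10a]{Em1}
M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I. Definition and first properties}, Astérisque \textbf{331} (2010), 355--402.

\bibitem[Eme10b]{Em2}
M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups II. Derived functors}, Astérisque \textbf{331} (2010), 403--459.

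\bibitem[EP10]{EP}
M.~Emerton and V.~Pa\v{s}k\=unas, \emph{On the effaceability of certain $\delta$-functors}, Astérisque \textbf{331} (2010), 461--469.

\bibitem[GLS22]{GLS}
E.~Ghate, D.~Le, and M.~Sheth, \emph{Non-admissible irreducible representations of $p$-adic $\GL_n$ in characteristic $p$}, arXiv:2210.07281.

\bibitem[GR10]{GR}
B.~H. Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010), 431--508.

\bibitem[Hau18]{Hau}
J.~Hauseux, \emph{On the exactness of ordinary parts over a local field of characteristic $p$}, Pacific J. Math. \textbf{295} (2018), 17--30; numbering as in arXiv:1705.02638.

\bibitem[HMS25]{HMS}
M.~Hoff, S.~D. Meier, and M.~Spieß, \emph{On the right derived functors of ordinary parts}, with an appendix joint with C.~Heyer, arXiv:2508.14598.

\bibitem[Hu12]{Hu}
Y.~Hu, \emph{Diagrammes canoniques et représentations modulo $p$ de $\GL_2(F)$}, J. Inst. Math. Jussieu \textbf{11} (2012), 67--118.

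\bibitem[HV12]{HV}
G.~Henniart and M.-F. Vignéras, \emph{Comparison of compact induction with parabolic induction}, Pacific J. Math. \textbf{260} (2012), 457--495.

\bibitem[Sch15]{Sch}
B.~Schraen, \emph{Sur la présentation des représentations supersingulières de $\GL_2(F)$}, J. Reine Angew. Math. \textbf{704} (2015), 187--208.

\bibitem[Ser94]{Ser}
J.-P. Serre, \emph{Cohomologie galoisienne}, 5th ed., Lecture Notes in Math., vol.~5, Springer, 1994.

\bibitem[Tit79]{Tits}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math., vol.~33, part~1, Amer. Math. Soc., 1979, pp.~29--69.

\bibitem[Vig16]{VigAdj}
M.-F. Vignéras, \emph{The right adjoint of the parabolic induction}, Arbeitstagung Bonn 2013, Progr. Math., vol.~319, Birkhäuser, 2016, pp.~405--425.

\bibitem[Vig22]{VigICM}
M.-F. Vignéras, \emph{Representations of $p$-adic groups over coefficient rings}, arXiv:2205.02019.

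\bibitem[Wu19]{Wu}
Z.~Wu, \emph{A note on presentations of supersingular representations of $\GL_2(F)$}, arXiv:1911.12030.

\end{thebibliography}

\end{document}
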